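\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HL}{\mathsf{H}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\SU}{\cF_{\mathsf{SU}}}
\newcommand{\GSM}{\cF_{\mathsf{GSM}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\Sb}{\overline{S}}
\allowdisplaybreaks

\begin{document}
\title{The Exact Price of Adaptive Location Estimation\\ under Symmetric Unimodal Noise}
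\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the center of an unknown symmetric unimodal density $f$ from $n$ observations, with failure probability $\delta$. Let $\omega_f$ be the inverse Hellinger modulus of its location family and let $L=\log(1/\delta)$. Wang and Gao proved that an estimator tuned to $\delta$ attains the two-point rate $\omega_f(O(L/n))$ when $f$ has a monotone hazard rate. We remove both the hazard assumption and the tuning. A single estimator has error at most $\omega_f(\Gamma/n)$, where
\[
\Gamma\asymp L+\indi\{k\ge2\}\log n+\sqrt{(k\wedge n^{1/3})L},
\]
for every $\delta$ and every mixture of $k$ symmetric log-concave densities. The case $k=\infty$ covers all symmetric unimodal densities. A matching lower bound shows that this is optimal, up to universal constants, jointly in $n$, $k$ and $\delta$. The best earlier bound for mixtures was $\Gamma\lesssim k\log(n/\delta)\log^2n$. The same estimator is also optimal over Gaussian scale mixtures, and over a scale of classes that starts at monotone hazard rates and allows polynomial tails.
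\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_n$ be independent with density $f_\mu=f(\cdot-\mu)$. The location $\mu\in\bbR$ is to be estimated. The noise density $f$ is an unknown member of the class $\SU$ of even densities that are non-increasing on $(0,\infty)$. The attainable accuracy depends strongly on $f$: it has order $n^{-1/2}$ for Gaussian noise and $n^{-1}$ for uniform noise. Both rates are described by the inverse Hellinger modulus
\[
\omega_f(t)=\sup\{r\ge0:\ \HL^2(f_0,f_{2r})\le t\},
\]
which is infinite for $t\ge1$. Throughout, $\delta\in(0,1/3]$ is a failure probability and $L=\log(1/\delta)$. By Le Cam's two-point method, $\omega_f(cL/n)$ is a lower bound on the error even when $f$ is known. We say that an estimator $\widehat\mu$ \emph{pays the price $\Gamma$ on a class $\cF$} if
\begin{equation}\label{eq:price}
\inf_{f\in\cF}\ \inf_{\mu\in\bbR}\ \Prob_{f_\mu}\Big(|\widehat\mu-\mu|\le\omega_f(\Gamma/n)\Big)\ge1-\delta .
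\end{equation}
This is an instance-wise requirement, since each $f$ is measured against its own modulus.

Wang and Gao \cite{WG26} constructed, for each $\delta$, an estimator that pays the smallest possible price $O(L)$ on the symmetric unimodal densities with a non-decreasing hazard rate. This class contains the symmetric log-concave densities. It excludes polynomial tails, and a mixture of two centered Gaussians can already lie outside it. For mixtures of $k$ symmetric log-concave densities, Compton and Valiant \cite{CV25} obtained the price $O(k\log(n/\delta)\log^2n)$. They also showed that on $\SU$ the price is at least of order $n^{1/10}/\sqrt{\log n}$ when $\delta$ is a small constant. These results leave the following question.
\begin{quote}\itshape
What is the exact price beyond monotone hazard rates, and can one estimator pay it without being told the class or the confidence level?
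\end{quote}

We answer it for the following subclasses of $\SU$, where $F$ denotes the distribution function of $f$.
\begin{itemize}
\item $\cF_k$ consists of the mixtures of at most $k$ even log-concave densities. We put $\cF_\infty=\SU$, since every member of $\SU$ is a scale mixture of uniform densities.
\item $\cH_\kappa$, for $\kappa\ge1$, consists of the $f\in\SU$ such that $f/(1-F)^\kappa$ is non-decreasing on $\{x>0:F(x)<1\}$. The class of \cite{WG26} is $\cH_1$, and $\cF_1\subset\cH_1\subset\cH_\kappa$. Student's $t_\nu$ density belongs to $\cH_{1+1/\nu}$.
\item $\GSM$ consists of all scale mixtures of centered Gaussian densities.
\end{itemize}
Define
\begin{align}
\Gamma(\cF_k)&=L+\indi\{k\ge2\}\log n+\sqrt{(k\wedge n^{1/3})L},\qquad 1\le k\le\infty,\label{eq:Gk}\\
\Gamma(\cH_\kappa)&=\kappa L\wedge\big(L+n^{1/6}\sqrt L\big),\label{eq:Gkappa}\\
\Gamma(\GSM)&=L+\log n.\label{eq:Ggsm}
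\end{align}

\begin{Theorem}\label{thm:main}
There are universal constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $n$ there is one estimator $\widehat\mu=\widehat\mu(X_1,\dots,X_n)$ that pays the price $C\Gamma(\cF)$ on every class $\cF$ in \eqref{eq:Gk}--\eqref{eq:Ggsm}, for every $\delta\in(0,1/3]$.
\item[(ii)] Let $\cF$ be any of these classes, let $\delta\in(0,1/3]$ and let $n\ge CL$. No estimator pays the price $c\Gamma(\cF)$ on $\cF$, even if it is randomized and depends on $\cF$ and $\delta$.
\end{enumerate}
\end{Theorem}

\paragraph{One estimator for all confidence levels.}
Taking $\kappa=1$ gives Theorem~1 of \cite{WG26}, with an estimator that no longer depends on $\delta$. For every fixed $\kappa$ the price is still $O(L)$, so adaptation is also free for Cauchy and Student noise. The linear dependence on $\kappa$ is sharp until it reaches the price of the whole unimodal class.

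\paragraph{The exact price for mixtures and for all unimodal densities.}
At constant confidence, the price for $2\le k\le n^{1/3}$ components is $\sqrt k+\log n$, compared with $k\log^3n$ in \cite{CV25}. With no restriction on the number of components it is $n^{1/6}$. Thus the error $\omega_f(Cn^{-5/6})$ is attainable for all symmetric unimodal $f$ at once, and $\omega_f(cn^{-5/6})$ is not. The term $\log n$ is needed even when $f$ is known. In particular, the guarantee of \cite{WG26} cannot hold for all mixtures of two Gaussians.

\paragraph{Weights from a local modulus.}
A small jump of $f$ contributes to the Hellinger distance, but it can be used only as far as the data reveal its position. We measure the usable part by a quantity that we call the \emph{resolved information}. Our test compares counts on the two sides of a trial center. Its weights are essentially the cubes of the lengths of pointwise confidence intervals for a monotone sequence. The resolved information is an error exponent for this test, with no logarithmic loss and no assumption beyond $f\in\SU$. The individual classes enter only through a deterministic inequality.

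We have not optimized the constants or the running time. The estimator makes $O(n^2)$ pairwise comparisons and is slower than those of \cite{WG26,CV25}.

\subsection{Notation}
The letters $c,C$ denote positive universal constants that may change from line to line. The symbols $\lesssim,\gtrsim,\asymp$ hide such constants. We write $x_+=x\vee0$, $\HL^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$, and $\varphi$ for the standard Gaussian density.

We use the following standard facts. First, $\HL$ is a metric and $\HL^2\le\TV\le\sqrt2\,\HL$. Second, for $f\in\SU$ and $t\ge0$,
\begin{equation}\label{eq:basic}
\HL^2(f_0,f_t)=\int_{-t/2}^\infty\big(\sqrt{f(x)}-\sqrt{f(x+t)}\big)^2\dif x,\qquad \TV(f_0,f_t)=\int_{-t/2}^{t/2}f .
\end{equation}
The first expression is continuous and non-decreasing in $t$ and tends to $1$, because $\sqrt f*\sqrt f$ is continuous, symmetric unimodal, and vanishes at infinity. Third, for $N\sim\mathrm{Poi}(\lambda)$ the Chernoff bound gives
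\begin{equation}\label{eq:poisson}
\Prob\big(\pm(\sqrt N-\sqrt\lambda)\ge y\big)\le e^{-y^2},\qquad y\ge0 .
\end{equation}

\subsection{Related Work}

\paragraph{Adaptive location estimation.}
For a fixed symmetric density with finite Fisher information, adaptation is asymptotically free \cite{Sto75,Bic82}. Estimating a score on one part of the sample and applying it to another goes back to this literature. Finite-sample guarantees were obtained through smoothed Fisher information \cite{GLP23} and through data-dependent $L_p$ losses \cite{KXZ24}.

The two closest papers are \cite{WG26} and \cite{CV25}. The former combines mid-summaries at dyadic ranks, with weights learned from held-out quantile gaps. The latter searches for a center about which all reflected intervals have similar counts. We take from these papers the ideas of learning multiscale weights and of comparing reflected counts. Staircases with random steps were used for the lower bound in \cite{CV25}, where they are shown to be indistinguishable from a triangle density. We compare two translates of a random staircase with each other instead, which permits fewer and higher steps. Compton and Schramm \cite{CS26} extend the mixture bound of \cite{CV25} to regression, again with a price linear in $k$ up to logarithms.

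\paragraph{Gaussian scale mixtures and heavy tails.}
Han, Shetty and Shkrob \cite{HSS26} study independent Gaussian observations with unknown standard deviations in $[\sigma_{\min},\sigma_{\max}]$. They prove a modulus bound whose price is polylogarithmic in $n$, $1/\delta$ and $\sigma_{\max}/\sigma_{\min}$. In the i.i.d.\ version of that problem, \eqref{eq:Ggsm} gives the exact price, with no restriction on the scales. We do not treat their model with deterministic variances. The class $\cH_\kappa$ is the symmetric unimodal part of the bi-$s^*$-concave class of \cite{LMW21}, with $s^*=1-\kappa$.

\paragraph{Monotone sequences and estimation by tests.}
Our local modulus is a dyadic version of the quantity that governs adaptive confidence intervals for monotone functions \cite{Dum03,CLX13}. Approximating monotone functions on geometrically growing blocks is due to Birg\'e \cite{Bir87}. The passage from tests to an estimator follows Le Cam and Birg\'e \cite{Bir06}.

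\section{Bounding the Two-Point Rate by Resolved Information}\label{sec:structure}

This section defines the resolved information and relates it to the Hellinger distance between translates. Everything in it is deterministic.

\subsection{A Local Modulus for Monotone Sequences}

Let $u=(u_j)_{j\ge2}$ be non-negative and non-increasing. Its drops are $a_j=u_j-u_{j+1}$. We set $a_j=0$ for $j<2$ and write $a(I)=\sum_{j\in I}a_j$. A \emph{block} is an integer interval
\[
J=[ph,(p+1)h),\qquad h\in\{1,2,4,\dots\},\quad p\in\{2,3,4,\dots\}.
\]
Each $j\ge2$ lies in finitely many blocks, and any two blocks are nested or disjoint. Define
\begin{equation}\label{eq:S}
\alpha_j=\min_{J\ni j}\big(a(J)\vee|J|^{-1/2}\big),\qquad w(x)=x^3\wedge x,\qquad S(u)=\sum_{j\ge2}w(\alpha_j)a_j .
\end{equation}
The local modulus $\alpha_j$ balances the drop across a block against the noise level of an average over that block. We call $S(u)$ the \emph{resolved information}. It is finite, since $a_j\le\alpha_j\le a_j\vee1$, and it is non-decreasing in each drop.

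Now let $f\in\SU$, $n\ge12$ and $m=n/12$. Fix a cell width $s>0$ and a distance $\rho\in[9s,16s]$, and put $x_0=16s-\rho\in[0,7s]$. Define
\begin{equation}\label{eq:cells}
\lambda_j=m\int_{x_0+(j-2)s}^{x_0+(j-1)s}f,\qquad u_j=\sqrt{1+\lambda_j}\qquad(j\ge2),
\end{equation}
and
\begin{equation}\label{eq:SB}
\Sb=1+S(u),\qquad B=m\int_0^\rho\big(\sqrt{f(x)}-\sqrt{f(\rho)}\big)^2\dif x .
\end{equation}
Thus $\Sb$ describes the flank of $f$, while $B$ describes a possible peak at its center. To each class attach the function
\[
\Phi(y)=\begin{cases}y+\sqrt{(k\wedge n^{1/3})\,y}&\text{for }\cF_k,\\ \kappa y&\text{for }\cH_\kappa,\\ y&\text{for }\GSM.\end{cases}
\]

\begin{Proposition}\label{prop:structure}
There is a universal $C_1$ such that, for every $f$ in the class and every $0<t\le s$,
\begin{equation}\label{eq:structure}
m\HL^2(f_0,f_t)\le2B+C_1\frac ts\,\Phi(\Sb).
\end{equation}
For $f\in\cH_\kappa$, either \eqref{eq:structure} holds without the term $2B$, or $B+\Sb\ge cn/\kappa^3$.
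\end{Proposition}

The proof is in Appendix~\ref{app:structure}. The factor $t/s$ will make the error probabilities summable over scales.

\subsection{Comparison with Dyadic Quantile Gaps}

Under a monotone hazard rate, the Hellinger modulus is determined up to constants by dyadic quantile gaps \cite{WG26}. This fails for mixtures, since a jump of $f$ between two such quantiles hardly changes their gap. The resolved information takes these jumps into account.

An example explains the form of $\Phi$. Suppose $u$ has $k$ widely separated drops of height $a<1$. Its contribution to the Hellinger distance is governed by $\sum_ja_j^2=ka^2$. At each drop $\alpha_j=a$, so $S(u)=ka^4$ and $\sum_ja_j^2=\sqrt{kS(u)}$. Proposition~\ref{prop:structure} says that no mixture of $k$ log-concave densities behaves worse than this, and that the loss stops growing at $k=n^{1/3}$.

\section{Estimation by a Tournament of Weighted Reflection Tests}\label{sec:upper}

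We first learn the weights $w(\alpha_j)$. We then use them to decide on which side of a given point $\mu$ lies. A tournament combines these decisions.

\subsection{Learning the Weights}

Given $(Z_j)_{j\ge2}$ and a block $J=[ph,(p+1)h)$, put
\begin{equation}\label{eq:what}
\widehat D_J=\frac1h\sum_{i=0}^{h-1}\big(Z_{ph-i}-Z_{(p+1)h+i}\big),\qquad
\widehat\alpha_j=\min_{J\ni j}\big(\widehat D_J\vee|J|^{-1/2}\big),\qquad \widehat w_j=w(\widehat\alpha_j).
\end{equation}
These weights involve no threshold or confidence parameter. Some of them will be inaccurate, but only two sums matter.

\begin{Proposition}\label{prop:weights}
Let $u$ be any non-negative non-increasing sequence. Let $Z_j-u_j$ be independent, centered and sub-Gaussian, with a universal variance proxy. For every $x\ge0$, with probability at least $1-2e^{-x}$,
\[
\sum_j\widehat w_ja_j\ge cS(u)-Cx\qquad\text{and}\qquad\sum_j\widehat w_j^2\le C\big(S(u)+1+x\big).
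\]
\end{Proposition}

\subsection{A Test for the Side of the Center}

Let $\cD$ and $\cD'$ be independent Poisson processes with intensity $mf_\mu$ and counting measures $N$ and $N'$. Fix $\theta\in\bbR$ and $s>0$.

\paragraph{Step 1. The flanks.}
For $j\ge2$ let $A_j^\pm=\theta\pm[(14+j)s,(15+j)s)$, and put
\[
Z_j=\sqrt{N'(A_j^-)}+\sqrt{N'(A_j^+)},\qquad \xi_j=\sqrt{N(A_j^-)}-\sqrt{N(A_j^+)} .
\]
Compute $\widehat w_j$ from $(Z_j)$ by \eqref{eq:what}, and let $T=\sum_j\widehat w_j(\xi_j+\xi_{j+1})$. Only finitely many terms are nonzero.

\paragraph{Step 2. The peak.}
List the points of $\cD$ by increasing distance from $\theta$. Let $\sigma_i=1$ if the $i$-th point is to the left of $\theta$, and $\sigma_i=-1$ otherwise. Put
\[
U_{M,l}=2^{-l/2}\sum_{\substack{1\le i\le M\\ 2^l\le M+1-i<2^{l+1}}}\sigma_i,\qquad
V^\pm=\max_{0\le M\le|\cD|}\ \sum_{l\ge0}(\pm U_{M,l})_+^2 .
\]

\paragraph{Step 3. The decision.}
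Define
\begin{equation}\label{eq:Psi}
\Psi(\theta,s)=T+(V^+-8\log n)_+-(V^--8\log n)_+ .
\end{equation}
The test $(\theta,s)$ declares $\mu<\theta$ if $\Psi(\theta,s)>0$, and $\mu>\theta$ otherwise.

\begin{Proposition}\label{prop:test}
Let $f\in\SU$ and $\rho=|\theta-\mu|\in[9s,16s]$. With $\Sb$ and $B$ as in \eqref{eq:SB},
\[
\Prob\big(\text{the test }(\theta,s)\text{ errs and }|\cD|\le n\big)\le C\exp\Big(-c\big[\Sb+(B-80\log n)_+\big]\Big).
\]
\end{Proposition}

Propositions~\ref{prop:weights} and~\ref{prop:test} are proved in Appendix~\ref{app:test}.

\subsection{The Estimator and Its Analysis}

Algorithm~\ref{alg} defines an estimator $\widetilde\mu$ that is randomized through three sample sizes. We take $\widehat\mu$ to be the smallest median of the conditional law of $\widetilde\mu$ given $X_1,\dots,X_n$.

\begin{algorithm}[ht]
\caption{Tournament of weighted reflection tests}\label{alg}
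\begin{algorithmic}[1]
\State Draw $n_1,n_2,n_3$ independently from $\mathrm{Poi}(n/12)$. Return $0$ if $n_3=0$ or $n_1+n_2+n_3>n$.
\State Split the first $n_1+n_2+n_3$ observations into $\cD,\cD',\cC$, of sizes $n_1,n_2,n_3$.
\For{each pair of candidates $z<z'$ in $\cC$}
\State Let $s$ be the integer power of $4/3$ with $21s\le z'-z<28s$.
\State Let $\theta$ be a point of $s\bbZ$ nearest to $(z+z')/2$.
\State Say that $z$ beats $z'$ if $\Psi(\theta,s)>0$, and that $z'$ beats $z$ otherwise.
\EndFor
\State Let $R(z)=\max\{|z'-z|:z'\text{ beats }z\}$, with $\max\emptyset=0$.
\State \Return the smallest minimizer $\widetilde\mu$ of $R$ over $\cC$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We have $\cF_1\subset\cH_1$, $\cH_\kappa\subset\cF_\infty$ and $\log n\lesssim n^{1/6}$. It therefore suffices to treat $\cH_\kappa$ with $\Gamma=\kappa L$, and $\cF_k$ ($k\ge2$) and $\GSM$ with $\Gamma$ as in \eqref{eq:Gk} and \eqref{eq:Ggsm}. In each case $\Gamma\ge\Phi(L)\ge L>1$.

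Let $G=A\Gamma$, where $A$ is a large universal constant. We prove the bound $\omega_f(58^2G/m)$. It is infinite unless $58^2G<m$, so assume this; in particular $n\ge G\ge A$. Choose $t>0$ with $m\HL^2(f_0,f_t)=G$. By the triangle inequality, $29t\le\omega_f(58^2G/m)$. Moreover,
\[
\Prob(|\widehat\mu-\mu|>29t)\le2\,\Prob(|\widetilde\mu-\mu|>29t),
\]
so it suffices to bound the last probability by $\delta/2$. After extending the sample to an infinite sequence, $\cD,\cD',\cC$ are independent Poisson processes with intensity $mf_\mu$. By \eqref{eq:poisson}, their total size exceeds $n$ with probability at most $e^{-n/4}$.

\emph{Reduction to boundedly many tests per scale.} Consider the powers $s\ge t$ of $4/3$. Call $(\theta,s)$ \emph{relevant} if $\theta\in s\bbZ$ and $9s\le|\theta-\mu|\le16s$. There are at most $16$ relevant tests at each scale. Call $s$ \emph{occupied} if some $z\in\cC$ has $20s\le|z-\mu|\le29s$, and let $p_s$ be the probability of this event. Each point occupies at most two scales, so $\sum_sp_s\le2m$.

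By \eqref{eq:basic} and $\HL^2\le\TV$, there is a candidate $z_*$ with $|z_*-\mu|\le t$ except with probability $e^{-G}$. Suppose $z_*$ plays a match at a scale $s\ge t$. Then $s$ is occupied and $10s\le|\theta-z_*|\le15s$. Hence the test is relevant, and $\mu$ is on the same side of $\theta$ as $z_*$. If no relevant test at an occupied scale errs, it follows that $R(z_*)\le28t$. Any two candidates satisfy $|z-z'|\le R(z)\vee R(z')$, so then $|\widetilde\mu-\mu|\le29t$.

Let $\varepsilon(\theta,s)$ be the probability in Proposition~\ref{prop:test}. Since $\cC$ is independent of the tests,
\begin{equation}\label{eq:union}
\Prob(|\widetilde\mu-\mu|>29t)\le e^{-n/4}+e^{-G}+\sum_{(\theta,s)\text{ relevant}}p_s\,\varepsilon(\theta,s).
\end{equation}

\emph{The error of a relevant test.} We claim that
\begin{equation}\label{eq:onetest}
\varepsilon(\theta,s)\le Ce^{-cALs/t}+\frac Cn e^{-cAL},
\end{equation}
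with $c,C$ independent of $A$. Suppose first that $G\le2C_1(t/s)\Phi(\Sb)$. Put $y=As/(2C_1t)\ge1$. Then $\Phi(\Sb)\ge y\Phi(L)\ge\Phi(yL)$, so $\Sb\ge yL$, and Proposition~\ref{prop:test} gives the first term of \eqref{eq:onetest}.

Otherwise Proposition~\ref{prop:structure} gives $B\ge G/4$. If $G\ge A_0\log n$, for a sufficiently large universal $A_0$, Proposition~\ref{prop:test} gives the second term of \eqref{eq:onetest}. Take $A\ge A_0$. The only remaining case is then $f\in\cH_\kappa$ with $A\kappa L<A_0\log n$. Here $\kappa\le\log n$ and $AL\le A_0\log n$. The term $2B$ in \eqref{eq:structure} cannot be dropped, so $B+\Sb\ge cn/\log^3n$. Since $n\ge A$ is large, Proposition~\ref{prop:test} gives $\varepsilon(\theta,s)\le n^{-1-A_0}\le n^{-1}e^{-AL}$. This proves \eqref{eq:onetest}.

Insert \eqref{eq:onetest} into \eqref{eq:union}. Use $p_s\le1$ for its first term and $\sum_sp_s\le2m$ for its second. The scales grow geometrically, so the total is at most $Ce^{-cAL}$. This is at most $\delta/2$ when $A$ is large.
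\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

The three terms of \eqref{eq:Gk} come from a Gaussian, a Gaussian with a narrow peak, and a staircase. In each case we use the implication
\begin{equation}\label{eq:imp}
\Gamma<n\HL^2(f_0,f_{2r})\quad\Longrightarrow\quad\omega_f(\Gamma/n)<r,
\end{equation}
and the Cauchy--Schwarz inequality $P(E)^2\le(1+\chi^2(P\|Q))\,Q(E)$ for events $E$.

\begin{Lemma}\label{lem:testing}
If $1+\chi^2(P\|Q)\le e^{L/20}$, then no test between $P$ and $Q$ has both error probabilities at most $1.1\delta$.
\end{Lemma}
\begin{proof}
Otherwise $0.4<(1-1.1\delta)^2\le1.1\,\delta^{19/20}<0.39$, since $\delta\le1/3$.
\end{proof}

We now define the staircases. Let $K$ be an integer with $L\le K\le n^{1/3}$, and let $\gamma\in(0,1)$ be a small universal constant. Put
\[
\ell=\frac{K^2}{8n}\le\frac1{8K},\qquad r=\gamma\ell\sqrt{L/K},
\]
and fix a ramp width $d\in[r,\ell]$. Let $\psi(y)=1\wedge(1-y/d)_+$ and $g_\circ(x)=\exp(-(|x|-2)_+)$. For $\tau_i\in[i/K,\,i/K+\ell]$, $1\le i\le K$, define
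\begin{equation}\label{eq:stairs}
g^\tau(x)=g_\circ(x)+\frac1K\sum_{i=1}^K\psi(|x|-\tau_i),\qquad f^\tau=g^\tau\Big/\int g^\tau .
\end{equation}
Then $6\le\int g^\tau\le9$. Every summand is even and log-concave, so $f^\tau\in\cF_{K+1}$.

\begin{Proposition}\label{prop:stairs}
Let $n\ge CL$. If an estimator pays the price $\Gamma$ on the family \eqref{eq:stairs}, then $\Gamma\gtrsim L\ell/d$.
\end{Proposition}

The proof is in Appendix~\ref{app:stairs}. The width $\ell$ is chosen so that the data cannot locate a step within its range. A shift by $r$ then contributes only $O(r^2/\ell^2)$ per step to the divergence, however steep the steps are.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that $\widehat\mu$ pays the price $\Gamma$ on $\cF$. We show that $\Gamma\gtrsim\Gamma(\cF)$.

\emph{The term $L$.} Every class contains $\varphi$. Take $\mu=\pm r$ with $r^2=L/(80n)$. The two sample laws have $1+\chi^2=e^{4nr^2}=e^{L/20}$. By \eqref{eq:imp} and Lemma~\ref{lem:testing}, applied to the sign of $\widehat\mu$, we get $\Gamma\ge n(1-e^{-r^2/2})\ge L/320$.

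\emph{The term $\log n$.} Let $\epsilon=(\log n)/(10n)$ and $f(x)=(1-\epsilon)\varphi(x)+\varphi(x/\epsilon)$. This density belongs to $\cF_2\cap\GSM$. We have $f\le0.8$, and $f(x)-f(x+2\epsilon)\ge\varphi(1)-\varphi(2)$ on $[0,\epsilon]$. Thus \eqref{eq:basic} gives $\HL^2(f_0,f_{2\epsilon})\ge\epsilon/100$.

Suppose $\Gamma<n\epsilon/100$. By \eqref{eq:imp}, the event $E_\mu=\{|\widehat\mu-\mu|<\epsilon\}$ has probability at least $2/3$ under $f_\mu$. These events are disjoint for $\mu\in2\epsilon\bbZ\cap[0,\sqrt\epsilon/2]$. Hence one of them has probability at most $4\sqrt\epsilon$ under $\varphi^{\otimes n}$. For that $\mu$ and for large $n$,
\[
\chi^2(f_\mu\|\varphi)\le2\chi^2\big(\cN(\mu,1)\|\varphi\big)+2\epsilon^2\chi^2\big(\cN(\mu,\epsilon^2)\|\varphi\big)
\le2(e^{\mu^2}-1)+\frac{2\epsilon\, e^{\mu^2/(2-\epsilon^2)}}{\sqrt{2-\epsilon^2}}\le3\epsilon .
\]
Therefore $4/9\le4\sqrt\epsilon\,e^{3n\epsilon}=4\sqrt\epsilon\,n^{0.3}$. This is false for large $n$, so $\Gamma\ge(\log n)/1000$.

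\emph{The remaining term for $\cF_k$.} Let $K=(k-1)\wedge\lfloor n^{1/3}\rfloor$. If $K<L$, the square root in \eqref{eq:Gk} is $O(L)$. Otherwise Proposition~\ref{prop:stairs} with $d=r$ gives $\Gamma\gtrsim\sqrt{KL}$, as required.

\emph{The class $\cH_\kappa$.} Let $K=\lfloor n^{1/3}\rfloor$, so that $\ell\ge1/(64K)$. If $K<L$ or $\kappa<300$, then $\Gamma(\cH_\kappa)\lesssim L$ and we are done. Otherwise take $d=r\vee(300\ell/\kappa)$. The density $f^\tau$ belongs to $\cH_\kappa$ provided that
\[
-(g^\tau)'(x)\int_x^\infty g^\tau\le\kappa\,g^\tau(x)^2\qquad\text{for almost every }x>0 .
\]
For $x>2$ this holds already with $\kappa=1$. For $x<2$ we have $g^\tau\ge1$, and the left side is at most $4.5/(Kd)\le\kappa$. Proposition~\ref{prop:stairs} now gives $\Gamma\gtrsim\kappa L\wedge\sqrt{KL}$. Together with $\Gamma\gtrsim L$, this gives $\Gamma\gtrsim\Gamma(\cH_\kappa)$.
\end{proof}

\appendix

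\section{Proof of Proposition~\ref{prop:structure}}\label{app:structure}

\subsection{Preliminary Facts on Monotone Sequences}

In this subsection $u$ is any non-negative non-increasing sequence. Write $S=S(u)$ and $S_I=\sum_{j\in I}w(\alpha_j)a_j$. Since $\alpha_j\ge a_j$,
\begin{equation}\label{eq:pointwise}
w(\alpha_j)a_j\ge a_j^4\wedge a_j^2\ge a_j^2-\tfrac14 .
\end{equation}

\begin{Lemma}\label{lem:weak}
For every finite integer interval $I$ and every $y>0$,
\begin{equation}\label{eq:weak}
\sum_{j\in I:\ \alpha_j<y}a_j\le2y+y^3|I| .
\end{equation}
Consequently, if $a(I)\ge1$, then $S_I\ge a(I)^2/(432|I|)$.
\end{Lemma}
\begin{proof}
Every $j$ in the sum lies in a block $J$ with $a(J)<y$ and $|J|>y^{-2}$. The maximal blocks of this kind are disjoint, and at most $2+y^2|I|$ of them meet $I$. This proves \eqref{eq:weak}.

Let $b=a(I)/|I|$. If $b>1$, then \eqref{eq:pointwise} and Cauchy--Schwarz give $S_I\ge\frac34b^2|I|$. If $b\le1$, take $y=b^{1/3}/6$. The right side of \eqref{eq:weak} is then at most $a(I)/2$, so $S_I\ge y^3a(I)/2$.
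\end{proof}

For $J=[ph,(p+1)h)$, write $3J=[(p-1)h,(p+2)h)$ and $5J=[(p-2)h,(p+3)h)$. Call $J$ \emph{flat} if $a(5J)\le|J|^{-1/2}$, and \emph{steep} otherwise. Sub-blocks of flat blocks are flat. Hence the maximal flat blocks, together with the steep singletons, form a partition $\cQ$ of $\{2,3,\dots\}$. It is a decomposition of Whitney type. Blocks with $p\in\{2,3\}$ are called \emph{top} blocks. Every other block lies in a parent block of twice its size.

\begin{Lemma}\label{lem:whitney}
We have
\[
\sum_{J\text{ steep}}|J|^{-2}\lesssim S,\qquad\sum_{\{j\}\text{ steep}}a_j^2\lesssim S,\qquad\sum_{Q\in\cQ}|Q|^{-2}\lesssim S+1 .
\]
Moreover, $\cQ$ splits into a universally bounded number of families, in each of which the sets $3Q$ are disjoint.
\end{Lemma}
\begin{proof}
Let $J$ be steep of size $h$. Applying \eqref{eq:weak} with $I=5J$ and $y=h^{-1/2}/6$ gives
\[
\sum_{j\in5J}a_j\indi\{h^{-1/2}\le6\alpha_j\}\ge\tfrac12h^{-1/2}.
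\]
Each $j$ lies in $5J$ for at most five blocks $J$ of size $h$. Summing over dyadic $h\ge1$,
\[
\sum_{J\text{ steep}}|J|^{-2}\le10\sum_ja_j\sum_hh^{-3/2}\indi\{h^{-1/2}\le6\alpha_j\}\lesssim\sum_ja_j(\alpha_j^3\wedge1)\le S .
\]
In particular there are $O(S)$ steep singletons, and \eqref{eq:pointwise} gives the second bound. Each member of $\cQ$ is steep, or is a child of a steep block, or is one of the two top blocks of its size. This gives the third bound.

Let $Q,Q'\in\cQ$ with $3Q\cap3Q'\ne\emptyset$, and suppose $|Q|\ge8|Q'|$. Then $Q$ is flat. The block $Q'$ is not top, since otherwise $3Q'\subset[0,5|Q'|)$, whereas $3Q\subset[|Q|,\infty)$. Its parent $P$ has $4|P|\le|Q|$, and $3P$ meets $3Q$. Hence $5P\subset5Q$ and $P$ is flat, which contradicts $Q'\in\cQ$. So members of $\cQ$ whose triples meet have sizes within a factor of $4$. Each triple therefore meets boundedly many others, and greedy coloring gives the families.
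\end{proof}

\subsection{Structural Results for the Three Classes}

From now on $u$ is given by \eqref{eq:cells}. We write $\overline\lambda_j=\sum_{i\ge j}\lambda_i$. We often use $u_j\ge1$ and $a_j\le(\lambda_j-\lambda_{j+1})/u_j$.

Suppose $\lambda_j\ge16$, and let $I_j=\{i\ge j:\lambda_i>\lambda_j/4\}$. Then $|I_j|\le4\overline\lambda_j/\lambda_j$ and
\[
a(I_j)\ge\sqrt{1+\lambda_j}-\sqrt{1+\lambda_j/4}\ge\sqrt{\lambda_j}/4\ge1 .
\]
Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:halving}
S_{I_j}\gtrsim\lambda_j^2/\overline\lambda_j\qquad\text{whenever }\lambda_j\ge16 .
\end{equation}
Since $\overline\lambda_2\le m$ and $m\ge1$, it follows in all cases that
\begin{equation}\label{eq:first}
\lambda_2^2\lesssim m\Sb .
\end{equation}

\begin{Lemma}\label{lem:energy}
In each of the three classes, $\sum_ja_j^2\lesssim\Phi(\Sb)$.
\end{Lemma}
\begin{proof}
\emph{Arbitrary $f\in\SU$.} By \eqref{eq:pointwise}, the drops $a_j\ge1$ contribute at most $S$. For the others we use H\"older's inequality, \eqref{eq:pointwise}, $\sum_ja_j\le\sqrt{\lambda_2}$ and \eqref{eq:first}:
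\[
\sum_{a_j<1}a_j^2\le\Big(\sum_{a_j<1}a_j^4\Big)^{1/3}\Big(\sum_ja_j\Big)^{2/3}\le S^{1/3}\lambda_2^{1/3}\lesssim n^{1/6}\,\Sb^{1/2}.
\]

\emph{The class $\cF_k$, $k<\infty$.} It remains to prove the bound $\Sb+(k\Sb)^{1/2}$. Write $\lambda_j=\sum_{i\le k}\lambda_j^i$ according to the mixture components. Convolution preserves log-concavity \cite{Pre73}, so each sequence $(\lambda^i_j)_j$ is log-concave as well as non-increasing. Thus $r_j^i=\lambda_{j+1}^i/\lambda_j^i\in[0,1]$ is non-increasing in $j$, with the convention $0/0=0$.

Fix a block size $h$. Call component $i$ \emph{fast} at $j$ if $r_j^i\le e^{-1/h}$, and \emph{slow} otherwise. The set of fast components grows with $j$. The indices therefore split into at most $k+1$ intervals, called stretches, on which this set is constant. Fix a stretch, and write $\lambda=\lambda^{\mathsf f}+\lambda^{\mathsf s}$ for the sums over the components that are fast and slow on it.

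For $j$ in the stretch we have $\lambda^i_{j+h}\le(r_j^i)^h\lambda_j^i$. Also $1-r^h\ge h(1-r)/e$ for $e^{-1/h}\le r\le1$. Hence
\[
\lambda_j-\lambda_{j+h}\ge(1-e^{-1})\lambda_j^{\mathsf f}+\frac he\big(\lambda_j^{\mathsf s}-\lambda_{j+1}^{\mathsf s}\big).
\]
If $j$ lies in a flat block of size $h$, the left side is at most $2u_jh^{-1/2}$. With $\eta_j=\lambda_j^{\mathsf f}/u_j$, such $j$ therefore satisfy
\[
\eta_j\lesssim h^{-1/2},\qquad a_j\le2e\,h^{-3/2}+\frac{\lambda_j^{\mathsf f}-\lambda_{j+1}^{\mathsf f}}{u_j}.
\]
Let $Q$ be a flat block of size $h$ inside the stretch, with first index $q$. On $Q$ we have $u_q\le u_j+1\le2u_j$. The last fractions are non-negative and sum over $Q$ to at most $2\eta_q$. So
\begin{equation}\label{eq:blockenergy}
\sum_{j\in Q}a_j^2\lesssim h^{-2}+\eta_q^2 .
\end{equation}
Along the stretch, $\lambda^{\mathsf f}_{j+1}\le e^{-1/h}\lambda^{\mathsf f}_j$ and $1+\lambda^{\mathsf s}_{j+1}\ge e^{-1/h}(1+\lambda^{\mathsf s}_j)$. The function $x/\sqrt{x+y}$ increases in $x$, decreases in $y$, and is homogeneous of degree $1/2$. Hence $\eta_{j+1}\le e^{-1/(2h)}\eta_j$. The first indices of distinct blocks of size $h$ are at least $h$ apart. So the terms $\eta_q^2$ in \eqref{eq:blockenergy} decay geometrically, and their sum over the stretch is $O(1/h)$.

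At most $k$ blocks of size $h$ lie in no single stretch. Every flat block $Q$ of size $h$ also satisfies $\sum_{j\in Q}a_j^2\le a(Q)^2\le1/h$. Thus, if $\cQ$ has $N_h$ flat blocks of size $h$, their total contribution is
\[
O\Big(\frac{N_h}{h^2}+\frac{N_h\wedge k}h\Big).
\]
Lemma~\ref{lem:whitney} gives $\sum_hN_h/h^2\lesssim\Sb$ and controls the steep singletons. Summing over dyadic $h$,
\[
\sum_ja_j^2\lesssim\Sb+\sum_h\Big(\Sb h\wedge\frac kh\Big)\lesssim\Sb+(k\Sb)^{1/2}.
\]

\emph{The class $\cH_\kappa$.} For $x>0$ with $F(x)<1$, the definition and Bernoulli's inequality give
\[
f(x+s)\ge f(x)\Big(\frac{1-F(x+s)}{1-F(x)}\Big)^\kappa\ge f(x)\Big(1-\kappa\frac{F(x+s)-F(x)}{1-F(x)}\Big).
\]
If $0<\lambda_j\le\overline\lambda_j/2$, the last fraction is at most $2\lambda_j/\overline\lambda_j$ on the $j$-th cell in \eqref{eq:cells}. Integrating over this cell gives $\lambda_j-\lambda_{j+1}\le2\kappa\lambda_j^2/\overline\lambda_j$. This bound is trivial if $\lambda_j>\overline\lambda_j/2$.

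Let $O_l=\{j:4^l\le\lambda_j<4^{l+1}\}$. For each non-empty $O_l$ with $l\ge2$, let $j_l$ be its last element. On $O_l$ we have $a_j\lesssim\kappa8^l/\overline\lambda_{j_l}$, and $a(O_l)\le2^{l+1}$. By \eqref{eq:halving},
\[
\sum_{j\in O_l}a_j^2\lesssim\kappa\,16^l/\overline\lambda_{j_l}\lesssim\kappa S_{I_{j_l}} .
\]
Since $I_{j_l}\subset O_l\cup O_{l-1}$, these bounds sum to $O(\kappa S)$. The drops at indices with $\lambda_j<16$ sum to at most $4$, so they contribute at most $16$.

\emph{The class $\GSM$.} Here $-f'(x)/x$ is non-increasing on $(0,\infty)$, because this holds for every centered Gaussian. Moreover,
\[
\lambda_j-\lambda_{j+1}=m\int_0^s\!\!\int_0^s-f'\big(x_0+(j-2)s+y+y'\big)\dif y\dif y' .
\]
Let $j$ lie in a flat block of size $h\ge2$, so that $j\ge2h$. For $j-h<i\le j$ we get
\[
\lambda_i-\lambda_{i+1}\ge\frac{i-2}{j-2}(\lambda_j-\lambda_{j+1})\ge\frac12(\lambda_j-\lambda_{j+1}).
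\]
Sum over $i$. By flatness, $\lambda_{j-h+1}-\lambda_{j+1}\le3u_jh^{-1/2}$, and therefore $a_j\le6h^{-3/2}$. This also holds on flat singletons. Hence each flat $Q\in\cQ$ contributes at most $36|Q|^{-2}$, and Lemma~\ref{lem:whitney} completes the proof.
\end{proof}

\subsection{Proof of the Hellinger Bound}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $\Delta(x)=\sqrt{f(x)}-\sqrt{f(x+t)}$, which is non-negative for $x>-t/2$. We split the integral in \eqref{eq:basic} at $x_0+s$.

Let $j\ge3$. On cells $j$ and $j+1$ we have $\lambda_{j+2}\le msf\le\lambda_{j-1}$. So on cell $j$,
\[
\Delta\le d_j:=\big(\sqrt{\lambda_{j-1}}-\sqrt{\lambda_{j+2}}\big)/\sqrt{ms}.
\]
The integral of $\Delta$ over cell $j$ is the difference of the integrals of $\sqrt f$ over the initial segments of length $t$ of cells $j$ and $j+1$. It is therefore at most $td_j$. Hence
\[
m\int_{x_0+s}^\infty\Delta^2\le mt\sum_{j\ge3}d_j^2\le\frac{9t}s\sum_{j\ge2}\big(\sqrt{\lambda_j}-\sqrt{\lambda_{j+1}}\big)^2 .
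\]
Comparing derivatives gives $\sqrt{\lambda_j}-\sqrt{\lambda_{j+1}}\le\sqrt2a_j+\sqrt{\lambda_j\wedge1}-\sqrt{\lambda_{j+1}\wedge1}$. The last sum is thus at most $4\sum_ja_j^2+2$, which is $O(\Phi(\Sb))$ by Lemma~\ref{lem:energy}.

On $[-t/2,x_0+s]$ we have $|x|\le x+t\le9s\le\rho$. So $\Delta(x)\le\sqrt{f(x)}-\sqrt{f(\rho)}$ there, and $m\int_{-t/2}^{x_0+s}\Delta^2\le2B$. This proves \eqref{eq:structure}.

Now let $f\in\cH_\kappa$ and $\pi=\int_0^\rho f$. Suppose $\pi\le1/(4\kappa)$. Then
\[
f(\rho)\ge(1-2\pi)^\kappa f(0+)\ge(1-2\kappa\pi)f(0+)\ge f(0+)/2 .
\]
It follows that $sf(0+)\asymp\pi$ and $\lambda_2\asymp m\pi$. Also $d_0:=\sqrt{f(0+)}-\sqrt{f(\rho)}\le2\kappa\pi\sqrt{f(0+)}$. As before, $\Delta\le d_0$ on $[-t/2,x_0+s]$, and its integral there is at most $td_0$. By \eqref{eq:first},
\[
m\int_{-t/2}^{x_0+s}\Delta^2\le mtd_0^2\lesssim\frac ts\,m\kappa^2\pi^3\lesssim\frac ts\,\kappa\frac{\lambda_2^2}m\lesssim\frac ts\,\kappa\Sb .
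\]
So the term $2B$ can be dropped, provided $C_1$ is large enough.

If instead $\pi>1/(4\kappa)$, then \eqref{eq:basic} and the monotonicity of $f$ give $\TV(f_0,f_s)\ge\pi/16$. Applying \eqref{eq:structure} with $t=s$ yields $m/\kappa^2\lesssim B+\kappa\Sb$. Hence $B+\Sb\gtrsim n/\kappa^3$.
\end{proof}

\section{Remaining Proofs for the Estimator}\label{app:test}

\subsection{Proof of Proposition~\ref{prop:weights}}

Write $S=S(u)$ and $\zeta_J=|J|^{1/2}\,|\widehat D_J-\E\widehat D_J|$. Monotonicity gives $a(J)\le\E\widehat D_J\le a(3J)$. The variable $\zeta_J$ depends only on the $Z_j$ with $j\in3J$, and $\E e^{c_0\zeta_J^2}\le2$ for a universal $c_0>0$. We show that each of the two bounds fails with probability at most $e^{-x}$.

\paragraph{The sum of squares.}
For $Q\in\cQ$ of size $h$, put $W_Q=\big(h^{-2}(1+\zeta_Q)^6\big)\wedge(1+\zeta_Q)^2$. If $Q$ is flat, then $\widehat\alpha_j\le(1+\zeta_Q)h^{-1/2}$ on $Q$, so $\sum_{j\in Q}\widehat w_j^2\le W_Q$. If $Q=\{j\}$ is steep, then $\widehat w_j\le a_j+1+\zeta_Q$, so $\widehat w_j^2\le2a_j^2+2W_Q$. By Lemma~\ref{lem:whitney},
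\[
\sum_j\widehat w_j^2\le CS+2\sum_{Q\in\cQ}W_Q .
\]
For small $c$, the inequality $e^y\le1+ye^y$ gives
\[
\E e^{cW_Q}\le1+ch^{-2}\,\E\big[(1+\zeta_Q)^6e^{c(1+\zeta_Q)^2}\big]\le1+Ch^{-2}.
\]
The $W_Q$ are independent within each family in Lemma~\ref{lem:whitney}. H\"older's inequality across the families gives $\E\exp(c\sum_QW_Q)\le e^{C(S+1)}$, with a smaller $c$. Markov's inequality gives the required bound.

\paragraph{The inner product.}
Fix $\gamma_0\in(0,1/2]$, and call $j$ \emph{lost} if $\widehat\alpha_j<\gamma_0\alpha_j$. Charge a lost $j$ to a block $J\ni j$ that attains the minimum in \eqref{eq:what}, and let $h=|J|$. Both $h^{-1/2}$ and $\widehat D_J$ are smaller than $\gamma_0\alpha_j$. The definition of $\alpha_j$ then forces $a(J)\ge\alpha_j$. It follows that
\[
\zeta_Jh^{-1/2}\ge\frac{a(J)}2\ge\frac{\alpha_j}2>\frac{h^{-1/2}}{2\gamma_0}.
\]
In particular $J$ is steep. The indices charged to $J$ contribute at most $w(a(J))a(J)$ to $S$. This is at most
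\[
Y_J=16\Big(\frac{\zeta_J^4}{h^2}\wedge\frac{\zeta_J^2}h\Big)\indi\Big\{\zeta_J>\frac1{2\gamma_0}\Big\}.
\]
Group the steep blocks $[ph,(p+1)h)$ by $h$ and by $p$ modulo $3$. The $Y_J$ are independent within each group. Apply H\"older's inequality with exponent $6h$ to each group of blocks of size $h$; this is allowed because $\sum_h3/(6h)=1$. With $\beta=c_0/192$,
\begin{align*}
\log\E\exp\Big(\beta\sum_{J\text{ steep}}Y_J\Big)
&\le\sum_{J\text{ steep}}\frac{\log\E e^{6\beta|J|Y_J}}{6|J|}
\le\beta\sum_{J\text{ steep}}\E\big[Y_Je^{6\beta|J|Y_J}\big]\\
&\le16\beta\sum_{J\text{ steep}}|J|^{-2}\,\E\Big[\zeta_J^4e^{c_0\zeta_J^2/2}\indi\Big\{\zeta_J>\frac1{2\gamma_0}\Big\}\Big].
\end{align*}
The last expectation tends to $0$ as $\gamma_0\to0$, uniformly in $J$. By Lemma~\ref{lem:whitney}, a universal choice of $\gamma_0$ makes the right side at most $\beta S/2$. So, with probability at least $1-e^{-x}$, the lost indices contribute at most $S/2+x/\beta$ to $S$. At every other index $\widehat w_j\ge\gamma_0^3w(\alpha_j)$. Hence $\sum_j\widehat w_ja_j\ge\gamma_0^3(S/2-x/\beta)$. \qed

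\subsection{Proof of Proposition~\ref{prop:test}}

Reflecting the data about $\theta$ changes the sign of $\Psi$. We may therefore assume $\theta=\mu+\rho$ and bound the probability that $\Psi\le0$ and $|\cD|\le n$. Fix $x\ge0$.

\paragraph{The flanks.}
The expected count in $A_j^-$ is the number $\lambda_j$ in \eqref{eq:cells}. Let $\lambda_j^+$ be the expected count in $A_j^+$. Since $2\rho\ge s$,
\[
\lambda_j\ge\lambda_{j+1}\ge\lambda_j^+\ge\lambda_{j+1}^+ .
\]
Let $v(\lambda)=\E\sqrt{\Pi}$ for $\Pi\sim\mathrm{Poi}(\lambda)$. By Jensen's inequality,
\[
v'(\lambda)=\E\big[\sqrt{\Pi+1}-\sqrt\Pi\big]\ge\E\frac1{2\sqrt{\Pi+1}}\ge\frac1{2\sqrt{1+\lambda}} .
\]
So the drops of the sequence $u_j^*=\E Z_j=v(\lambda_j)+v(\lambda_j^+)$ satisfy $a_j^*\ge a_j$, and $S^*:=S(u^*)\ge S(u)$. Also
\[
\E[\xi_j+\xi_{j+1}]-a_j^*=2\big(v(\lambda_{j+1})-v(\lambda_j^+)\big)\ge0 .
\]
The variables $Z_j$ and $\xi_j$ are all independent. By \eqref{eq:poisson}, they are sub-Gaussian about their means with a universal variance proxy. Given $\cD'$, the statistic $T$ therefore has mean at least $\sum_j\widehat w_ja_j^*$ and variance proxy $O(\sum_j\widehat w_j^2)$. Apply Proposition~\ref{prop:weights} to $u^*$. With probability at least $1-3e^{-x}$,
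\begin{equation}\label{eq:Tbound}
T\ge cS^*-Cx-C\sqrt{x(S^*+1+x)}\ge c\Sb-C(1+x).
\end{equation}

\paragraph{The peak, in the wrong direction.}
The distances $y_1<y_2<\cdots$ from $\theta$ to the points of $\cD$ form a Poisson process with intensity $m(f(\rho-y)+f(\rho+y))$. Given these distances, the signs $\sigma_i$ are independent with means $b(y_i)$, where
\[
b(y)=\frac{f(\rho-y)-f(\rho+y)}{f(\rho-y)+f(\rho+y)}\in[0,1]
\]
and $0/0=0$. Condition on distances with $|\cD|\le n$. For fixed $M$, the variables $U_{M,l}$ are independent, with non-negative means and variance proxy $1$. Hence $\E\exp((-U_{M,l})_+^2/4)\le\sqrt2$. Only the indices $l\le\log_2n$ occur, so $\E e^{V^-/4}\le n\sqrt{2n}\le2n^2$. Thus, except with probability $2e^{-x}$,
\begin{equation}\label{eq:Vminus}
V^-\le8\log n+4x .
\end{equation}

\paragraph{The peak, in the right direction.}
Keep the conditioning, and take $M=\#\{i:y_i<\rho\}$. Let $\nu_l=\E U_{M,l}\ge0$. The function $b$ is non-decreasing on $[0,\rho)$. So for $l\ge1$, the mean of each sign in the sum defining $U_{M,l}$ is at most the average $2^{-(l-1)/2}\nu_{l-1}$ of the means in the preceding sum. It follows that
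\[
\sum_{i\le M}b(y_i)^2\le\nu_0^2+2\sum_{l\ge1}\nu_{l-1}^2\le3\|\nu\|_2^2 .
\]
If $\nu\ne0$, then $\sqrt{V^+}\ge\sum_l\nu_lU_{M,l}/\|\nu\|_2$. The right side has mean $\|\nu\|_2$ and variance proxy $1$. Hence, in all cases, $V^+\ge(\|\nu\|_2-\sqrt{2x})_+^2\ge\|\nu\|_2^2/2-2x$ except with probability $e^{-x}$.

Next, for $0<y<\rho$,
\[
b(y)^2\big(f(\rho-y)+f(\rho+y)\big)\ge\big(\sqrt{f(\rho-y)}-\sqrt{f(\rho+y)}\big)^2\ge\big(\sqrt{f(\rho-y)}-\sqrt{f(\rho)}\big)^2 .
\]
The Laplace functional of the Poisson process of distances therefore gives
\[
\E\exp\Big(-\sum_{y_i<\rho}b(y_i)^2\Big)\le e^{-(1-1/e)B}.
\]
So the sum is at least $(1-1/e)B-x$ except with probability $e^{-x}$. Combining these bounds, except with probability $2e^{-x}$,
\begin{equation}\label{eq:Vplus}
V^+\ge B/10-3x .
\end{equation}

By \eqref{eq:Tbound}--\eqref{eq:Vplus}, on $\{|\cD|\le n\}$ and outside an event of probability $7e^{-x}$,
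\[
\Psi(\theta,s)\ge c\big[\Sb+(B-80\log n)_+\big]-C(1+x).
\]
Take $x$ to be a small multiple of the bracket. The right side is then positive unless the bracket is bounded by a universal constant, in which case the proposition is trivial. \qed

\section{Proof of Proposition~\ref{prop:stairs}}\label{app:stairs}

\paragraph{The modulus of a staircase.}
The function $\psi(y)-\psi(y+2r)$ has integral $2r$ and is supported on an interval of length $d+2r\le3d$. Its square therefore has integral at least $4r^2/(3d)$. Using $g^\tau\le2$ and $\int g^\tau\le9$ in \eqref{eq:basic}, we get, for every $\tau$,
\begin{equation}\label{eq:stairmod}
n\HL^2(f^\tau_0,f^\tau_{2r})\ge\frac n{72}\cdot\frac1K\cdot\frac{4r^2}{3d}=\frac{\gamma^2}{432}\cdot\frac{L\ell}d .
\end{equation}
Suppose $\Gamma$ is smaller than the right side. By \eqref{eq:imp}, the sign of the estimator distinguishes $\mu=r$ from $\mu=-r$ with error probabilities at most $\delta$, for every $\tau$.

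Draw the $\tau_i$ independently and uniformly from their ranges. Let $P_\pm$ be the resulting mixture of Poisson processes with intensity $ng^\tau(\cdot\mp r)$. By \eqref{eq:poisson}, each process has at least $n$ points except with probability $e^{-n}\le\delta/10$. Applying the estimator to $n$ randomly chosen points gives a test between $P_+$ and $P_-$ with error probabilities at most $1.1\delta$. By Lemma~\ref{lem:testing}, we obtain a contradiction for small $\gamma$ once we show that
\begin{equation}\label{eq:goal}
\log\big(1+\chi^2(P_-\|P_+)\big)\lesssim K(r/\ell)^2=\gamma^2L,
\end{equation}
with an implied constant independent of $\gamma$.

\paragraph{Factorization.}
The sets $\Omega_i=\{x:i/K-\ell\le|x|\le i/K+3\ell\}$ are disjoint, have measure $8\ell$, and lie in $[-3/2,3/2]$. On $\Omega_i$ the intensity is
\[
\Lambda_{\pm,\tau_i}(x)=n\Big(1+\frac{K-i}K\Big)+\frac nK\,\psi(|x\mp r|-\tau_i).
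\]
Outside these sets it does not depend on $\tau$. So $P_\pm$ are products over the $\Omega_i$ and the remaining set, and $\log(1+\chi^2)$ is additive over these factors.

We use the second-moment method for mixtures \cite{IS03}. If $p_\Lambda$ denotes the density of the Poisson process with intensity $\Lambda$, then
\begin{equation}\label{eq:triple}
\int\frac{p_\Lambda\,p_{\Lambda'}}{p_{\Lambda''}}=\exp\int\frac{(\Lambda-\Lambda'')(\Lambda'-\Lambda'')}{\Lambda''} .
\end{equation}
Since $\log g_\circ$ is $1$-Lipschitz, the remaining set contributes at most $6n(e^{2r}-1)^2\lesssim nr^2$. This is at most a constant times $K(r/\ell)^2$, because $n\ell^2=K^4/(64n)\le K$. It remains to show that each $\Omega_i$ contributes $O(r^2/\ell^2)$.

\paragraph{One pair of steps.}
Fix $i$, and now let $\tau,\tau',\tau''$ denote independent copies of $\tau_i$. Let $q_\pm=\E\,p_{\Lambda_{\pm,\tau}}$ be the mixture densities on $\Omega_i$. Put $\Lambda''=\Lambda_{+,\tau''}$ and $\langle g,g'\rangle=\int_{\Omega_i}gg'/\Lambda''$. Jensen's inequality gives $1/q_+\le\E[1/p_{\Lambda''}]$. By \eqref{eq:triple},
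\[
\int\frac{(q_+-q_-)^2}{q_+}\le\E\big[e^{\Theta_{++}}-e^{\Theta_{+-}}-e^{\Theta_{-+}}+e^{\Theta_{--}}\big],\qquad
\Theta_{\sigma\sigma'}=\langle\Lambda_{\sigma,\tau}-\Lambda'',\Lambda_{\sigma',\tau'}-\Lambda''\rangle .
\]
All the intensities are at least $n$, and any two differ by at most $n/K$. Hence $|\Theta_{\sigma\sigma'}|\le8\ell n/K^2=1$.

Let $D_\tau=\Lambda_{+,\tau}-\Lambda_{-,\tau}$. The function $\psi$ decreases from $1$ to $0$. Therefore $xD_\tau(x)\ge0$, and
\[
\int_{\Omega_i}|D_\tau|\le\frac{4rn}K,\qquad|\E D_\tau(x)|\le\frac{2rn}{K\ell}.
\]
By the first bound, changing one sign changes $\Theta_{\sigma\sigma'}$ by at most $4rn/K^2=r/(2\ell)$. The mixed difference
\[
\Xi=\Theta_{++}-\Theta_{+-}-\Theta_{-+}+\Theta_{--}=\langle D_\tau,D_{\tau'}\rangle
\]
is non-negative. By the second bound and independence, $\E\,\Xi\le(8\ell/n)\big(2rn/(K\ell)\big)^2=4r^2/\ell^2$. Finally,
\begin{align*}
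&e^{\Theta_{++}}-e^{\Theta_{+-}}-e^{\Theta_{-+}}+e^{\Theta_{--}}\\
&\qquad=e^{\Theta_{++}}(1-e^{-\Xi})+e^{-\Theta_{--}}\big(e^{\Theta_{+-}}-e^{\Theta_{--}}\big)\big(e^{\Theta_{-+}}-e^{\Theta_{--}}\big)
\le e\,\Xi+\frac{e^3r^2}{4\ell^2}.
\end{align*}
Taking expectations bounds the divergence on $\Omega_i$ by $O(r^2/\ell^2)$. This proves \eqref{eq:goal}. So $\Gamma$ is at least the right side of \eqref{eq:stairmod}. \qed

\end{document}
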